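\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\paths}{\mathsf{paths}}
\newcommand{\forks}{\mathsf{forks}}
\newcommand{\first}{\mathsf{first}}
\newcommand{\mk}{{\bullet}}

\begin{document}
\title{Pebble minimization by counting paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A pebble transducer is a system of two-way transducers that call one
another. In a blind pebble transducer the callee receives the bare input,
and in a last pebble transducer it also sees the position of the call.
Dou\'eneau-Tabot proved that, in both models, the recursion height can be
reduced to $\ell$ exactly when the output has size $\bigO(n^\ell)$, and
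that this reduction is decidable and effective.

We give a short proof of this theorem, common to the two models. We
describe the output as the unfolding of an acyclic graph of linear size.
From this graph we build a transducer that makes a call only when the
number of paths to a vertex exceeds a fixed threshold. The pigeonhole
principle shows that its height is optimal. The proof also applies when
the original recursion height is unbounded, which answers a question of
Dou\'eneau-Tabot.
\end{abstract}

\section{Introduction}

A two-way transducer is a deterministic finite automaton that walks back
and forth on a word and prints letters on its way. Its output has at most
linear size. The functions computed by these machines are those definable
by transductions in monadic second-order logic (MSO)~\cite{EH}.

\subsubsection{Pebble transducers.}
Longer outputs arise when a two-way transducer may mark its current
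position with a pebble and call another one. With recursion height $k$,
an input of length $n$ yields an output of size $\bigO(n^k)$. The converse
fails when all the pebbles are visible: no fixed height suffices for all
the functions of quadratic growth that these machines
compute~\cite{Growth,KNP}.

\subsubsection{Optimization of blind and last pebble transducers.}
The converse does hold for \emph{blind} pebble transducers~\cite{NNP},
which see no pebble, and for \emph{last} pebble transducers~\cite{EHS},
which see only the most recent one. Nguy\~{\^e}n, No\^us and Pradic proved
the blind case~\cite[Theorem~7.1]{NNP}, without claiming effectiveness.
Dou\'eneau-Tabot obtained the effective result for both
models~\cite[Theorem~3.5]{DT}. His proof removes one recursion layer at a
time, with a separate construction for each model. It computes a
factorization forest of the input and derives from it a dependence
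relation between positions. For last pebble transducers, it then slices
each run according to this relation and inlines the dependent slices.
Correctness is shown by duplicating subtrees of the forest until the
calling positions are pairwise independent.

\subsubsection{Contributions.}
We reprove the full theorem of Dou\'eneau-Tabot in three steps.
\begin{enumerate}
\item The output is the unfolding of an MSO-definable acyclic graph with
linearly many vertices and bounded out-degree. The reason is that a
portion of a run which stays on one side of the pebble does not depend on
where the pebble is.
\item Suppose that one of these graphs contains a sequence of $d+1$
vertices, from the root to an output letter, with sufficiently many paths
from each vertex to the next. Then the output grows at least like $n^d$.
\item Suppose that there is no such sequence for $d=\ell+1$. A two-way
transducer can unfold the vertices that it reaches by few paths, and make
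calls for the others. This recursion stops within $\ell$ layers.
\end{enumerate}
The proof uses no factorization forests, idempotents or Ramsey arguments,
and it reaches the optimal height in one construction. Its only external
ingredients are the classical translations from MSO to automata and to
two-way transducers.

The graph retains nothing of the original recursion height. We therefore
obtain the same theorem for unbounded recursion
(Theorem~\ref{thm:rec}), answering the question that closes~\cite{DT}.

\subsubsection{Related techniques.}
Unfoldings of MSO-definable graphs are a classical model of tree
transductions~\cite{BE}, and our way of cutting runs goes back to
Shepherdson~\cite{Shep}. The closest precedent for our plan is the work of
Dou\'eneau-Tabot, Filiot and Gastin~\cite{DFG} on marble transducers, where
a callee stays to the left of its pebble. They cut runs to obtain a
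register machine, then sort its registers into layers according to their
growth. The sequences of step~2 play the role of the patterns of Weber and
Seidl~\cite{WS} for polynomial ambiguity. Finally, Boja\'nczyk~\cite{Growth}
and Gallot, Lhote and Nguy\~{\^e}n~\cite{GLN} minimize the dimension of MSO
interpretations. Using unfoldings, the latter deduce that transducers with
unboundedly many invisible pebbles and polynomial growth compute
polyregular functions~\cite[Corollary~1.13]{GLN}. These results produce
interpretations rather than blind or last pebble transducers, and we do
not use them.

\subsubsection{Outline.}
Sections~\ref{sec:prelim} and~\ref{sec:models} recall the models and state
the theorem. Section~\ref{sec:graphs} carries out step~1, and
Section~\ref{sec:min} steps~2 and~3. Section~\ref{sec:rec} treats
unbounded recursion.

\section{Preliminaries on two-way transducers and logic}
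\label{sec:prelim}

The positions of a word $u$ are $1,\dots,|u|$. We write $u[i]$ for the
letter in position $i$, and $u[i{:}j]$ for $u[i]\cdots u[j]$.

A \emph{two-way transducer} has a finite set $Q$ of states, with an
initial state $q_0$ and some final states. It works on the tape
${\vdash}u{\dashv}$, whose endmarkers are numbered $0$ and $|u|+1$. In
state $q$ on symbol $a$, it outputs a word $\lambda(q,a)$, changes state,
and moves one step left or right, all deterministically. A
\emph{configuration} $(q,i)$ records the state and the head position. The
\emph{accepting run} starts in $(q_0,0)$ and stops as soon as it reaches
$\dashv$ in a final state. It cannot repeat a configuration, so it visits
each position at most $|Q|$ times.

We adopt the conventions of~\cite{DT}: every input has an accepting run,
and nothing is output on the endmarkers. The empty word is then always
mapped to itself, so we only consider nonempty inputs.

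We use MSO logic on words, with the order on positions and the letter
predicates, through two standard facts.

\begin{proposition}[B\"uchi~\cite{Buchi}]
\label{prop:buchi}
Satisfiability of MSO sentences on finite words is decidable. Given MSO
formulas $\psi_1(x),\dots,\psi_d(x)$ over an alphabet $\Gamma$, one can
compute a morphism $\mu$ from $\Gamma^*$ to a finite monoid such that the
truth of each $\psi_j$ in a position $i$ of a word $w$ depends only on the
\emph{context}
\[\bigl(\mu(w[1{:}i{-}1]),\ w[i],\ \mu(w[i{+}1{:}|w|])\bigr).\]
\end{proposition}

\begin{proposition}[Engelfriet and Hoogeboom~\cite{EH}]
\label{prop:eh}
Let $C$ be a finite set. Suppose that MSO formulas define, on every word
$w$, a subset of $C\times\{1,\dots,|w|\}$, a linear order on this subset,
and a labelling of it by words from a fixed finite set. Then one can build
a two-way transducer that outputs the labels in this order, and produces
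the label of $(c,i)$ while its head is in position $i$.
\end{proposition}

The last clause says that the translation of~\cite{EH} preserves origins;
see~\cite{Origin}. The proof in~\cite{DT} relies on the same property for
the removal of lookarounds.

\section{Blind and last pebble transducers}
\label{sec:models}

Fix an input alphabet $A$ and an output alphabet $B$. For $u\in A^+$, let
$u\mk i$ be the word over $A\uplus\underline{A}$ obtained from $u$ by
underlining position $i$.

\begin{definition}
\label{def:pebble}
A \emph{last $k$-pebble transducer} is a finite set of two-way transducers
over $A\uplus\underline{A}$, its \emph{submachines}. They are divided into
layers $1,\dots,k$, and one submachine of layer $1$ is the \emph{head}. A
submachine outputs letters of $B$ and \emph{calls} to submachines of the
next layer.

Given $u\in A^+$, the \emph{result} of a submachine on $u$ or on $u\mk j$
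is obtained from its output by replacing each call to $\T'$ produced in
position $i$ with the result of $\T'$ on $u\mk i$. The transducer maps $u$
to the result of its head on $u$.

A \emph{blind $k$-pebble transducer} is defined likewise, except that its
submachines read words over $A$, and a call to $\T'$ is replaced with the
result of $\T'$ on $u$.
\end{definition}

In~\cite{DT}, the submachines form a tree and only layer $k$ prints
letters. The two presentations are effectively equivalent. Indeed, a
letter $b$ printed in an earlier layer can be replaced by a call to a
chain of auxiliary submachines, each making one call in position $1$,
except for the last, which prints $b$. Duplicating shared submachines then
gives a tree.

\begin{theorem}[Minimization of the recursion height~\cite{DT}]
\label{thm:main}
Let $f:A^*\to B^*$ be given by a last (resp.\ blind) $k$-pebble
transducer, and let $1\le\ell\le k$. Some last (resp.\ blind)
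$\ell$-pebble transducer computes $f$ if and only if
$|f(u)|=\bigO(|u|^\ell)$. An algorithm decides whether this holds and, if
so, builds such a transducer.
\end{theorem}

Theorem~\ref{thm:main} is the combination of Lemma~\ref{lem:scheme} and
Theorem~\ref{thm:scheme} below.

\section{Output graphs}
\label{sec:graphs}

We represent the output by a graph in which repeated factors can be
shared. Parallel edges are allowed, and paths are sequences of edges.

\begin{definition}[Scheme]
A \emph{scheme} consists of a finite set $\X\supseteq B$ of \emph{names},
a name $X_0\notin B$, an integer $D\ge2$, and MSO formulas describing a
directed acyclic graph $G(u)$ for each $u\in A^+$, as follows.
\begin{itemize}
\item A vertex is a pair $(X,i)$ of a name and a position of $u$; it
\emph{lies in} position $i$. The vertices include the \emph{root}
$(X_0,1)$ and the \emph{letters} $(b,1)$ for $b\in B$. We identify $(b,1)$
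with $b$. Letters have no outgoing edges.
\item Each vertex has at most $D$ outgoing edges, numbered from $1$. An
edge from position $i$ leads to position $i-1$, $i$, $i+1$ or $1$.
\item For all $X,Y\in\X$ and $e\le D$, the formulas express ``$(X,x)$ is a
vertex'' and ``the $e$-th edge of $(X,x)$ leads to $(Y,y)$''.
\end{itemize}
The scheme is \emph{blind} if every vertex with two or more incoming edges
lies in position $1$.
\end{definition}

The \emph{value} of a letter $b$ is $\val(b):=b$. If $s$ is any other
vertex and its edges lead, in order, to $t_1,\dots,t_m$, then
$\val(s):=\val(t_1)\cdots\val(t_m)$. The scheme \emph{computes} the
function that maps $u$ to the value of the root of $G(u)$.

Let $\paths(s,t)$ be the number of paths from $s$ to $t$; thus
$\paths(s,s)=1$. Order the paths from $s$ lexicographically by their edge
numbers. Then $\val(s)$ lists, in this order, the endpoints of the paths
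from $s$ to letters. In particular,
\begin{equation}
\label{eq:length}
|\val(s)|=\sum_{b\in B}\paths(s,b).
\end{equation}

A path from $s$ is determined by its set of edges, which is a tuple of
$D|\X|$ sets of positions. Hence MSO can quantify over paths, and compare
two of them by looking at the first vertex where they diverge. For each
fixed integer $K$ and word $z$, the properties ``$\paths(s,t)>K$'' and
``$\val(s)=z$'' are therefore effectively MSO-definable.

\begin{example}
\label{ex:square}
The function $u\mapsto(u\mk1)\#\cdots(u\mk|u|)\#$ has a scheme with three
vertices $S_i,L_i,R_i$ in each position $i$, besides the letters. The root
is $S_1$, and the targets of the edges are
\[
S_i\to L_{i-1},\ \underline{u[i]},\ R_{i+1},\ \#,\ S_{i+1};\qquad
L_i\to L_{i-1},\ u[i];\qquad
R_i\to u[i],\ R_{i+1},
\]
where vertices whose index is out of range are omitted. We have
$\paths(S_1,S_i)=1$ and $\paths(S_1,L_i)=|u|-i$.
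\end{example}

\begin{lemma}
\label{lem:scheme}
From a last (resp.\ blind) $k$-pebble transducer, one can build a scheme
(resp.\ a blind scheme) that computes the same function.
\end{lemma}

\begin{proof}
We describe the vertices of $G(u)$ other than the letters.

\smallskip\noindent\emph{Blind case.}
For each submachine $\T$, take one vertex $((\T,q),i)$ for each
configuration $(q,i)$ of its accepting run on $u$ with $1\le i\le|u|$. The
first vertex of this run lies in position $1$, and its name does not
depend on $u$. The root is the first vertex of the head.

The vertex $((\T,q),i)$ has one edge for each symbol of $\lambda(q,u[i])$.
The edge of a letter leads to that letter, and the edge of a call to $\T'$
leads to the first vertex of $\T'$. A last edge leads to the next vertex
of the run of $\T$, if there is one. Every edge thus goes to a letter, to
the next layer, or forward in a run, so the graph is acyclic. By
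induction, the value of a vertex is the result produced by the run from
that configuration on. A vertex outside position $1$ can be entered only
from its predecessor in the run, so the scheme is blind.

\smallskip\noindent\emph{Last case.}
A \emph{piece} of a submachine $\T$ in position $i$ is one of the
following:
\begin{itemize}
\item the \emph{whole} piece, which is the accepting run of $\T$ on
$u\mk i$;
\item a \emph{left} piece, which is a maximal factor, staying in positions
$\le i$, of the accepting run of $\T$ on $u\mk j$ for some $j>i$;
\item a \emph{right} piece, which is a maximal factor, staying in
positions $\ge i$, of the accepting run of $\T$ on $u\mk j$ for some
$j<i$.
\end{itemize}
Neither a left or right piece nor the submachines that it calls see the
mark $j$. Such a piece and its result are therefore determined,
independently of $j$, by $\T$, $i$, its kind and its first configuration.
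This configuration is either $(q_0,0)$ or of the form $(q,i)$. So finitely
many names suffice for the pieces in a position, and we take the pieces as
vertices. As the head is never called, we may assume that it ignores
underlining. The root is its whole piece in position $1$.

To define the edges of a piece in position $i$, cut it at its visits to
$i$. There is at least one such visit, and at most $|Q|$. Each remaining
nonempty factor is a left piece in position $i-1$, a right piece in
position $i+1$, or a single configuration on an endmarker. We discard the
latter, since it outputs nothing. Following the order of the run, we create
\begin{itemize}
\item for each factor, an edge to the corresponding piece;
\item for each visit to $i$, one edge per symbol output at this visit. The
edge of a letter leads to that letter, and the edge of a call to $\T'$
leads to the whole piece of $\T'$ in position $i$.
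\end{itemize}
The out-degree is bounded. Every edge goes to a letter, to the next layer,
or to a shorter piece of the same submachine, so the graph is acyclic. By
induction, the value of a piece is the result produced along it.

\smallskip
In both cases, vertices and edges are specified through reachability
between configurations of a two-way transducer on $u$ or on $u\mk j$,
possibly within an interval of positions. Reachability is effectively
MSO-definable, since a set of configurations is a tuple of $|Q|$ sets of
positions. \qed
\end{proof}

\section{Height minimization}
\label{sec:min}

Throughout this section we fix a scheme, which computes a function $f$.

\subsection{Chains and pumping}

The following pattern will determine the growth of $f$.

\begin{definition}[Chain]
Let $K,d\ge1$. A \emph{$K$-chain of length $d$} from a vertex $v_0$ of
$G(u)$ is a sequence of vertices $v_0,v_1,\dots,v_d$ such that $v_d$ is a
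letter and $\paths(v_{j-1},v_j)>K$ for all $1\le j\le d$.
\end{definition}

We want to show that chains can be pumped when $K$ is large. Positions are
easier to pump than paths, so we first compare the number of paths with a
number of vertices. Given vertices $s$ and $t$, call an edge \emph{useful}
if it belongs to a path from $s$ to $t$. A \emph{fork} between $s$ and $t$
is a vertex with at least two useful outgoing edges. Let $\forks(s,t)$ be
the number of forks.

\begin{lemma}
\label{lem:forks}
$\forks(s,t)\le\paths(s,t)\le D^{\forks(s,t)}$.
\end{lemma}

\begin{proof}
A path from $s$ to $t$ is determined by a choice of one outgoing edge at
each fork, which gives the upper bound. For the lower bound, select a
\emph{default} useful outgoing edge at every vertex that has a useful
outgoing edge. Given a fork $v$, go from $s$ to $v$, take a useful edge
that is not the default, and follow default edges to $t$. This path
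determines $v$, as the source of its last non-default edge. \qed
\end{proof}

The next lemma is the usual pumping argument for automata, applied to
several cycles of one run.

\begin{lemma}
\label{lem:pump}
Given MSO formulas $\psi_1(x),\dots,\psi_d(x)$, one can compute an integer
$N$ with the following property. If each $\psi_j$ holds in more than $N$
positions of one word $w$, then for every $n\ge1$ there is a word of
length at most $(dn+1)|w|$ in which each $\psi_j$ holds in at least $n$
positions.
\end{lemma}

\begin{proof}
Let $\mu:\Gamma^*\to M$ be given by Proposition~\ref{prop:buchi}, and let
$N:=|M|^2$. Consider the automaton with states $M\times M$ in which each
triple $(m,a,m')\in M\times\Gamma\times M$ is a transition
\[
(m,\ \mu(a)m')\xrightarrow{\ a\ }(m\mu(a),\ m').
\]
Its initial states are $\{1\}\times M$ and its final states are
$M\times\{1\}$. Along an accepting run, the first components are forced
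from left to right, and the second components from right to left. Hence
every word has exactly one accepting run, and the transitions of this run
are the contexts of its positions.

Consider the run on $w$. For each $j$, two of the positions satisfying
$\psi_j$ are read from the same state. The run therefore contains a cycle
$c_j$ whose first transition is a context satisfying $\psi_j$. For all $j$
at once, insert $n$ copies of $c_j$ at the point of the run where $c_j$
starts. We obtain an accepting run of length at most $(dn+1)|w|$. In the
word that it reads, each copy of $c_j$ provides a position satisfying
$\psi_j$. \qed
\end{proof}

\begin{lemma}[Key lemma]
\label{lem:growth}
Given $d\ge1$, one can compute $K\ge1$ with the following property. If
some $G(u)$ has a $K$-chain of length $d$ from its root, then there are
words $u_1,u_2,\dots$ with $|u_n|=\bigO(n)$ and $|f(u_n)|\ge n^d$.
\end{lemma}

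\begin{proof}
Encode a word $u$ together with vertices $v_1,\dots,v_d$ of $G(u)$ as a
word over $A\times(\X\uplus\{\bot\})^d$. The $j$-th extra track carries
the name of $v_j$ in the position of $v_j$, and $\bot$ elsewhere. Let
$v_0$ denote the root. For $1\le j\le d$, let $\psi_j(x)$ be an MSO
formula stating:
\begin{quote}
the word is such an encoding, $v_d$ is a letter, and some fork between
$v_{j-1}$ and $v_j$ lies in position $x$.
\end{quote}
Take $N$ from Lemma~\ref{lem:pump}, and let $K:=D^{N|\X|}$.

Let $v_0,\dots,v_d$ be a $K$-chain from the root of $G(u)$. By
Lemma~\ref{lem:forks}, there are more than $N|\X|$ forks between $v_{j-1}$
and $v_j$. At most $|\X|$ vertices lie in any position, so each $\psi_j$
holds in more than $N$ positions of the encoding.

For each $n\ge1$, Lemma~\ref{lem:pump} gives a word of length $\bigO(n)$
in which each $\psi_j$ holds at least $n$ times. This word encodes some
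$u_n$ and vertices $v'_1,\dots,v'_d$ of $G(u_n)$, where $v'_d$ is a
letter. With $v'_0$ the root, Lemma~\ref{lem:forks} gives
$\paths(v'_{j-1},v'_j)\ge n$ for all $j$. By concatenation we get $n^d$
paths from the root to $v'_d$, which are distinct because the graph is
acyclic. So $|f(u_n)|\ge n^d$ by~\eqref{eq:length}. \qed
\end{proof}

We can now state the minimization theorem for schemes.

\begin{theorem}
\label{thm:scheme}
Let $f$ be computed by a scheme (resp.\ a blind scheme), let $\ell\ge1$,
and let $K$ be given by Lemma~\ref{lem:growth} for $d=\ell+1$. These
conditions are equivalent:
\begin{enumerate}
\item\label{it:growth} $|f(u)|=\bigO(|u|^\ell)$;
\item\label{it:chain} no graph $G(u)$ has a $K$-chain of length $\ell+1$
from its root;
\item\label{it:machine} some last (resp.\ blind) $\ell$-pebble transducer
computes $f$.
\end{enumerate}
One can decide whether they hold and, if so, build the transducer.
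\end{theorem}

\begin{proof}
Each run of a submachine outputs $\bigO(|u|)$ letters and calls, so
(\ref{it:machine}) implies~(\ref{it:growth}). By Lemma~\ref{lem:growth},
(\ref{it:growth}) implies~(\ref{it:chain}). Condition~(\ref{it:chain})
says that a computable MSO sentence is unsatisfiable, which is decidable.
Section~\ref{sec:algo} builds the transducer of~(\ref{it:machine})
under assumption~(\ref{it:chain}). \qed
\end{proof}

\subsection{Algorithm for building the transducer}
\label{sec:algo}

Let $s$ be a vertex that is not a letter. A vertex $t$ is \emph{heavy}
for $s$ if $\paths(s,t)>K$; in particular $s$ itself is not heavy. An
\emph{exit} of $s$ is a path from $s$ that ends in a letter or in a heavy
vertex, and whose earlier vertices are not heavy. Let $t_1,\dots,t_m$ be
the endpoints of the exits, taken in lexicographic order. Expanding the
definition of $\val(s)$ until only letters and heavy vertices remain gives
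\begin{equation}
\label{eq:exits}
\val(s)=\val(t_1)\cdots\val(t_m).
\end{equation}

The \emph{origin} of an exit is the position of the source of its last
edge. This source is not heavy, so at most $K$ paths lead to it from $s$.
Consequently,
\begin{equation}
\label{eq:few}
\text{each position is the origin of at most $KD|\X|$ exits of $s$.}
\end{equation}

A call must designate a vertex to the callee. An \emph{address} is a pair
$\alpha=(X,\theta)$ with $X\in\X$ and $\theta\in\{-1,0,1,\first\}$. Seen
from position $i$, it designates $\alpha(i):=(X,1)$ if $\theta=\first$,
and $\alpha(i):=(X,i+\theta)$ otherwise. In the former case it is
\emph{absolute}. The \emph{address of an exit} with origin $p$ and
endpoint $t$ is the address $\beta$ such that $\beta(p)=t$, chosen
absolute whenever $t$ lies in position $1$.

For each $1\le h\le\ell$ and each address $\alpha$, we put the following
submachine $\U^h_\alpha$ in layer $\ell+1-h$. The head is
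$\U^\ell_{(X_0,\first)}$.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Submachine $\U^h_\alpha$ on input $u\mk i$.}
Go through the exits of $s:=\alpha(i)$ in lexicographic order. For an exit
with endpoint $t$, origin $p$ and address $\beta$:
\begin{itemize}
\item if $|\val(t)|\le K|B|$, print $\val(t)$;
\item otherwise, if $h\ge2$, call $\U^{h-1}_\beta$ in position $p$;
\item otherwise, do nothing.
\end{itemize}
\end{minipage}}
\end{center}

If $\alpha$ is absolute, then $s$ does not depend on $i$. In that case we
regard $\U^h_\alpha$ as a machine over $A$, which ignores underlining and
can also be run on $u$. If the input does not designate a vertex $s$ that
is not a letter, the submachine outputs nothing.

\subsubsection{Implementation.}
Represent the $c$-th exit with origin $p$, in lexicographic order, by the
pair $(c,p)$. By~\eqref{eq:few}, $c$ ranges over a fixed finite set. Being
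an exit of $s$ is MSO-definable, and so, for each $c$, is being the $c$-th
exit with origin $p$. The order between exits is MSO-definable as well.
The action taken for an exit ranges over a finite set, and it is selected
by its address and by finitely many tests ``$\val(t)=z$''. Thus
Proposition~\ref{prop:eh} yields a two-way transducer for $\U^h_\alpha$,
which makes every call in the prescribed position.

\subsubsection{Correctness.}
Under condition~(\ref{it:chain}), the next lemma applied to the head shows
that our last $\ell$-pebble transducer computes $f$.

\begin{lemma}
\label{lem:correct}
Let $s=\alpha(i)$ be a vertex of $G(u)$ that is not a letter. If there is
no $K$-chain of length $h+1$ from $s$, then the result of $\U^h_\alpha$ on
$u\mk i$ is $\val(s)$.
\end{lemma}

\begin{proof}
We use induction on $h$. By~\eqref{eq:exits}, it suffices to show that an
exit with endpoint $t$ contributes $\val(t)$. This is immediate if
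$|\val(t)|\le K|B|$.

Otherwise $t$ is not a letter, so it is heavy for $s$. Moreover,
by~\eqref{eq:length}, $\paths(t,b)>K$ for some letter $b$. Hence $s,t,b$
is a $K$-chain of length $2$, which rules out $h=1$. The submachine
therefore calls $\U^{h-1}_\beta$ on $u\mk p$, where $\beta(p)=t$. There is
no $K$-chain of length $h$ from $t$, since prefixing it with $s$ would
give one of length $h+1$. By induction, the result of the call is
$\val(t)$. \qed
\end{proof}

\subsubsection{Blindness.}
Suppose that the scheme is blind. Consider an exit that causes a call, and
let its last edge go from $v$ to $t$. Then $t$ is heavy and $v$ is not. If
this edge were the only one entering $t$, we would have
$\paths(s,t)=\paths(s,v)\le K$. So $t$ has at least two incoming edges,
and thus lies in position $1$. All calls therefore use absolute addresses,
as does the head. Keeping only the submachines with absolute addresses
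gives a blind $\ell$-pebble transducer. This completes the proofs of
Theorems~\ref{thm:scheme} and~\ref{thm:main}.

\section{Making the recursion height unbounded}
\label{sec:rec}

Define a \emph{recursive last pebble transducer} by dropping the layers
from Definition~\ref{def:pebble}. Any submachine may now call any
submachine, and we only assume that the computation terminates on every
input $u\in A^+$. The output can have exponential size. The outlook
of~\cite{DT} asks whether bounded height suffices when the output has
polynomial size. It does, and the height can be taken equal to the degree.

\begin{theorem}
\label{thm:rec}
Let $f$ be given by a recursive last pebble transducer, and let
$\ell\ge1$. Some last $\ell$-pebble transducer computes $f$ if and only if
$|f(u)|=\bigO(|u|^\ell)$. An algorithm decides whether this holds and, if
so, builds such a transducer.
\end{theorem}

\begin{proof}
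By Theorem~\ref{thm:scheme}, it suffices to build a scheme for $f$. Take
as head a fresh copy of the original head, so that it is never called.
Build the graph of pieces as in Lemma~\ref{lem:scheme}, and keep only the
letters and the vertices reachable from the root. This restriction is
MSO-definable.

The only other use of the layers in that proof was for acyclicity. Here,
every remaining piece is executed during the computation on $u$. It thus
takes finitely many steps, counting those of its nested calls. This number
strictly decreases along each edge between pieces, so the graph is
acyclic. \qed
\end{proof}

\section{Outlook}

The restriction on visible pebbles enters the proof only in
Lemma~\ref{lem:scheme}. With two visible pebbles, the result of a piece
may depend on two positions, and the graph need not have linear size.
This agrees with the failure of minimization for that
model~\cite[Section~7]{DT}.

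Because we go through MSO, our algorithm comes with no good complexity
bound. It would be interesting to know how large an equivalent transducer
of minimal height must be, in terms of the size of the given one.

\end{document}
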